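\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=27mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}^{\circ}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\mult}{mult}

\title{Painlev\'e-type equations associated with ramified linear equations:\\ classification of spectral types in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the spectral types of irreducible linear systems on $\PP^1$ with $2g\ge4$ accessory parameters, of any rank and ramification, up to M\"obius transformations, additions and the Laplace transform. The classes are the connected components of an explicit finite graph, and each of them arises by degeneration from a Fuchsian system. Apart from Fuchsian systems with three singular points, every class has a member of rank at most $2g$, and this bound is sharp. For $g=2$ there are exactly $49$ classes: nine without continuous deformations, and the forty found by Kawakami, Nakamura and Sakai and by Kawakami. Their list of four-dimensional Painlev\'e-type equations is therefore complete.
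\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Painlev\'e equations fall into eight types~\cite{Sak1}. Each governs the isomonodromic deformation of a $2\times2$ linear system, and all eight are reached from the sixth equation once ramified singular points are admitted~\cite{OO}. More generally, the isomonodromic deformation equation~\cite{JMU} of a system
\begin{equation}\label{eq:system}
\frac{dY}{dx}=A(x)Y,\qquad A(x)\in M_n(\C(x)),
\end{equation}
is called a \textit{Painlev\'e-type equation}. If (\ref{eq:system}) is irreducible with index of rigidity $2-2g$, the phase space has dimension $2g$, the number of accessory parameters.

One equation is attached to many linear systems. We call two irreducible systems \textit{equivalent} if they are related by a sequence of M\"obius transformations, additions (tensor products with systems of rank one) and Laplace transforms. The discrete part of the local data of a system is its \textit{spectral type}. Two spectral types are \textit{equivalent} if they are joined by a chain whose neighbouring members are the types of equivalent irreducible systems. To classify Painlev\'e-type equations by their linear systems is to determine these classes.

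Let us recall what is known. Rigid systems are equivalent to the trivial one, by Katz~\cite{Katz}, Deligne and Arinkin~\cite{Ar}. For a fixed negative index there are finitely many classes of Fuchsian types, by Oshima~\cite{Os}, and of unramified types, by Hiroe and Oshima~\cite{HO}. Oshima~\cite{Os26} has recently treated unramified types under a coarser relation that also allows confluence and unfolding. For $g=2$, Sakai~\cite{Sak2} found four Fuchsian source equations, and Kawakami, Nakamura and Sakai~\cite{KNS} derived $22$ equations from them by confluence. Kawakami then added the ramified degenerations, first for the matrix Painlev\'e systems~\cite{K1} and then for the other families~\cite{K2,K3}, and arrived at $40$ equations.

A list obtained by degeneration does not exclude a ramified system of high rank that is equivalent to none of its members. Arinkin's algorithm can be run on such a system, but it has to stop somewhere. Dou\c{c}ot~\cite{D2} asks for a description of the stopping points and whether their rank is really minimal, and he treats the case of a single exponential factor.

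The aim of this paper is to answer these questions in every dimension $2g\ge4$. In Section~\ref{sec:HTL} we define \textit{reduced} spectral types by explicit linear inequalities, which say that no step of Arinkin's algorithm lowers the rank. Let $\Gamma_g$ be the graph whose vertices are the reduced spectral types of index $2-2g$, not assumed to come from global systems. Its edges are the Laplace transforms, preceded by a M\"obius transformation and an addition, that preserve the rank (Definition~\ref{df:graph}).

\begin{thm}\label{thm:main}
Let $g\ge2$.
\begin{enumerate}
\item[(1)] An irreducible system of index $2-2g$ is reduced if and only if it has the least rank in its equivalence class.
\item[(2)] The graph $\Gamma_g$ is finite. A vertex has rank at most $2g$, unless it is Fuchsian with three singular points, in which case its rank is at most $6g$. The bound $2g$ is attained for every $g$.
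\item[(3)] Every vertex is the spectral type of an irreducible system. This system can be taken to be a limit of irreducible Fuchsian systems of a reduced type with the same rank and index.
\item[(4)] The equivalence classes of spectral types of irreducible systems of index $2-2g$ correspond bijectively to the connected components of $\Gamma_g$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:four}
The graph $\Gamma_2$ has $67$ vertices and $49$ components. Nine components are the Fuchsian types with three singular points in {\rm(\ref{eq:nine})}. The other forty are listed below. In particular, every irreducible system with four accessory parameters is equivalent either to a Fuchsian system with three singular points or to a system whose spectral type occurs in \cite{KNS,K1,K2,K3}.
\end{thm}

Sixteen components consist of one type of rank two and give the Garnier system in two variables and its degenerations. To list the others, we use the following abbreviations.
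\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\ \hline
\mathsf A_i&21,111&(11)(1)&(1)_21&(1)_3&\\
\mathsf B_i&31,1111&(111)(1)&(1)_211&(1)_31&(1)_4\\
\mathsf C_i&22,22&(2)(2)&(2)_2&&\\
\mathsf D_i&22,211&(2)(11)&(11)_2&&
\end{array}
\]
In each of the families $\mathsf A_i\mathsf A_j$, $\mathsf B_i\mathsf C_j$, $\mathsf C_i\mathsf D_j$, the types with a given value of $i+j$ form a component. This gives nineteen components, which we label by their Hamiltonians in \cite{K1,K2,K3}.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccccc}
i+j&0&1&2&3&4&5&6\\ \hline
\mathsf A_i\mathsf A_j&H_{\rm FS}^{A_5}&H_{\rm FS}^{A_4}&H_{\rm FS}^{A_3}&H_{\rm Suz}^{2+\frac32}&H_{\rm KFS}^{\frac32+\frac32}&H_{\rm KFS}^{\frac32+\frac43}&H_{\rm KFS}^{\frac43+\frac43}\\
\mathsf B_i\mathsf C_j&H_{\rm Ss}^{D_6}&H_{\rm Ss}^{D_5}&H_{\rm Ss}^{D_4}&H_{\rm KSs}^{2+\frac32}&H_{\rm KSs}^{2+\frac43}&H_{\rm KSs}^{2+\frac54}&H_{\rm KSs}^{\frac32+\frac54}\\
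\mathsf C_i\mathsf D_j&H^{\rm Mat}_{\rm VI}&H^{\rm Mat}_{\rm V}&H^{\rm Mat}_{{\rm III}(D_6)}&H^{\rm Mat}_{{\rm III}(D_7)}&H^{\rm Mat}_{{\rm III}(D_8)}&&
\end{array}
\]
The last five components are these.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|lll}
H_{\rm NY}^{A_5}&(2)(1),111,111&&\\
H_{\rm NY}^{A_4}&((11))((1)),111&&\\
H^{\rm Mat}_{\rm IV}&((2))((2)),211&((2))((11)),22&\\
H^{\rm Mat}_{\rm II}&(((2)))_2,211&(((11)))_2,22&(((2)))(((11)))\\
H^{\rm Mat}_{\rm I}&(((((11)))))_2&&
\end{array}
\]

\begin{rem}
As in \cite{K1}, what is classified is linear systems. We do not claim that the nonlinear equations of different classes cannot be related by transformations of some other kind. Part (3) concerns spectral types, and does not decide existence for every prescribed value of the exponents.
\qed
\end{rem}

Several ingredients have precedents. Lemma~\ref{lem:key} sharpens inequalities of Arinkin~\cite{Ar}, and Lemma~\ref{lem:isometry} is Dou\c{c}ot's invariance of diagrams~\cite{D1}. Hiroe~\cite{H3} related ramified singular points to plane curve singularities. The surfaces of Section~\ref{sec:existence} are those used by Rains~\cite{R}, who showed that their divisor classes of a given positive square are finite in number modulo a Weyl group. That group also mixes differential and difference equations, and a divisor class does not determine the spectral type. Our treatment of linear systems of curves follows Harbourne~\cite{Ha}. Existence is due to Crawley-Boevey~\cite{CB} for Fuchsian types and to Hiroe~\cite{H1} for unramified types; see \cite{LL} for an approach by spectral curves in the tame case. The unfolding of unramified systems is constructed in \cite{H2}.

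The paper is arranged as follows. Section~\ref{sec:HTL} defines spectral types and reduced systems. Section~\ref{sec:Laplace} shows that reduced systems have minimal rank. Section~\ref{sec:unfolding} attaches a Fuchsian type to every spectral type and bounds the rank. Section~\ref{sec:existence} constructs the systems and their degenerations, and Section~\ref{sec:four} treats dimension four. Two lemmas on spectral types are proved in the Appendix.

\section{HTL canonical forms and spectral types}\label{sec:HTL}

\subsection{HTL canonical forms}
Systems are considered up to rational gauge transformations. Let $M$ be a system of rank $n$, and let $z$ be a local coordinate at $a\in\PP^1$. We use the Hukuhara--Turrittin--Levelt (HTL) theorem in the following form (see \cite{Mal}).

The irregular part of the HTL form at $a$ is $\mathrm{diag}(dq_1/dz,\dots,dq_n/dz)$. The \textit{exponential factors} $q_j$ are polynomials without constant term in a root of $z^{-1}$. We write $\deg q$ for the degree in $z^{-1}$, with $\deg0=0$. A Galois orbit $I$ of such polynomials is a \textit{circle}; it is \textit{unramified} if $r_I=\#I$ equals $1$. The exponential factors of an irreducible formal system $W$ form one circle $I$, and $\rk W=r_I$. Every formal system is a direct sum of indecomposable ones, each an iterated extension of one $W$ by itself.

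A \textit{block} is a pair $V=(W,l)$ with $l\ge1$. We say that it lies over the circle $I$ of $W$, and put $r_V=r_I$. The \textit{multiplicity} $m_M(V)$ is the number of indecomposable summands built from $W$ that have length at least $l$. The nonzero multiplicities over $I$ form a partition. For a diagonal non-resonant residue matrix, they are the multiplicities of its eigenvalues. We write $\mathbf 1_a$ for the trivial system of rank one at $a$, and $o_a=(\mathbf 1_a,1)$.

For a block $V$ at $a$ over $I\ni q$, put
\begin{equation}\label{eq:deltaV}
\delta_V(M)=n+\sum_{j=1}^n\deg(q-q_j)-\frac{m_M(V)}{r_V}.
\end{equation}
For two systems define the symmetric pairing
\begin{equation}\label{eq:pairing}
\langle N,M\rangle=\sum_{a\in\PP^1}\ \sum_{V\text{ at }a}r_V\,m_N(V)\,\delta_V(M)-2\rk N\rk M .
\end{equation}
The \textit{index of rigidity} is $-\langle M,M\rangle$. Thus index $2-2g$ means
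\begin{equation}\label{eq:index}
\sum_a\delta_a=2n^2+2g-2,\qquad
\delta_a:=n^2+\sum_{i,j}\deg(q_i-q_j)-\sum_{V\text{ at }a}m_M(V)^2 .
\end{equation}

\subsection{Spectral types}
For circles $I,J$ at the same point, let $\cD(I,J)$ be the multiset of the numbers $\deg(q-q')$ with $q\in I$, $q'\in J$. Let $\Delta(I,J)$ be its minimum and $\irr(I,J)$ its sum. Fix $q\in I$. By the ultrametric inequality, $\cD(I,J)$ consists of $r_J$ copies of the numbers $\max(\deg(q-q'),\Delta(I,J))$, $q'\in I$. In particular
\begin{equation}\label{eq:fI}
\irr(I,J)=r_Jf_I(\Delta(I,J)),\qquad f_I(t):=\sum_{q'\in I}\max(\deg(q-q'),t),
\end{equation}
and $f_I$ is strictly increasing for $t\ge0$.

\begin{df}
A point is \textit{scalar} if only one block occurs there and this block is unramified. The \textit{spectral type} records, for each non-scalar point, the circles that occur, their partitions and the multisets $\cD(I,J)$, up to relabelling of points and circles. This makes sense for any collection of formal systems of a common rank that is trivial at almost all points.
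\qed
\end{df}

We use the symbols of \cite{K1}. For example, $(11)(1)$ denotes two unramified factors whose difference has degree $1$, with partitions $11$ and $1$. The symbol $(1)_31$ denotes a circle with $r=3$ of degree $1/3$ together with the factor $0$. The symbol $(((11)))_2$ denotes a circle with $r=2$ of degree $3/2$ with partition $11$.

\subsection{Reduced systems}
\begin{df}
A \textit{test} at $a$ is a non-negative function of $M$ of one of three kinds:
\begin{enumerate}
\item[(i)] $\alpha_W(M)=\delta_{(W,1)}(M)$, where $W$ is a formal system of rank one at $a$;
\item[(ii)] $n+\varphi_p(M)$, where $p$ is unramified and $\varphi_p(M)=\sum_j\max(\deg(p-q_j)-1,0)$;
\item[(iii)] $2n$.
\end{enumerate}
Let $\kappa_a(M)$ be the least value of a test at $a$; the values are integers. A \textit{choice} $\tau=(\tau_a)$ is a family of tests with $\tau_a=\alpha_{\mathbf 1_a}$ for almost all $a$. We put $d_\tau(M)=\sum_a\tau_a(M)-2n$. We call $M$ \textit{reduced} if $d_\tau(M)\ge0$ for all $\tau$, that is, if
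\[
\sum_a\kappa_a(M)\ge2n. \qquad\qed
\]
\end{df}

At a scalar point $\kappa_a=0$. The next lemma shows that the other $\kappa_a$, and hence reducedness, depend only on the spectral type.

\begin{lem}\label{lem:tests}
\begin{enumerate}
\item[(1)] If $\alpha_W(M)=\kappa_a(M)$, then $(W,1)$ occurs in $M$, with the largest multiplicity over its circle.
\item[(2)] Let $M,M'$ have the same spectral type, with circles $J\leftrightarrow J'$ at corresponding points. For each unramified $p$ there is an unramified $p'$ with $\Delta(p',J')=\Delta(p,J)$ for all these $J$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $q$ be the factor of $W$. If $W$ does not occur, then $\alpha_W>n+\varphi_q$ unless all $q_j$ equal $q$. In that case a block over $q$ that occurs gives a smaller value. Maximality is clear from (\ref{eq:deltaV}).

(2) Let $I$ be a circle of $M$ nearest to $p$, and put $t=\Delta(p,I)$. Then $\Delta(p,J)=\max(t,\Delta(I,J))$. The number $\sigma(I)=\max\cD(I,I)$ is the largest non-integral degree of a term of $q\in I$, or $0$. So $t\ge\sigma(I)$, with equality unless $t$ is a positive integer. Let $p'$ be the sum of the terms of integral degree of $q'\in I'$, plus a general multiple of $z^{-t}$ if $t$ is a positive integer. Then $\Delta(p',I')=t$, and it suffices to see that no $J'$ is nearer to $p'$. This is clear for integral $t$. Otherwise, a circle with $\Delta(I,J)\le t$ has $\Delta(p,J)=t$, so $\Delta(p',J')\ge\sigma(J')=\sigma(J)=t$.
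\end{proof}

\section{Laplace transform}\label{sec:Laplace}

\subsection{Action on formal data}
A simple module over the Weyl algebra is either the middle extension of an irreducible system or the module $P_c$ with one generator killed by $x-c$. The Laplace transform $\cF:(x,d/dx)\mapsto(-d/d\xi,\xi)$ permutes the simple modules. We give $P_c$ the rank $0$ and the multiplicities $-1$ at $o_c$, $1$ at $(\mathbf 1_c,2)$, and $0$ elsewhere.

Let $\cB$ be the set of all blocks other than the $o_a$ with $a\ne\infty$. Let $\Lambda$ be the group of integer-valued functions $m$ on the blocks that have finite support in $\cB$ and for which $\rk m:=\sum_{V\text{ at }a}r_Vm(V)$ is independent of $a$. Restriction identifies $\Lambda$ with the free abelian group on $\cB$; we write $e_V$ for its basis. The functions $\delta_V$, the tests and the pairing extend linearly to $\Lambda$. For given $m$ we have $\langle P_c,m\rangle=\rk m$ for almost all $c$.

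A \textit{branch} for the circle $I\ni q$ is a parametrized curve $(x(t),y(t))$, with $t=z^{1/r_I}$, along which $y\,dx=dq+\theta\,dz/z+(\text{holomorphic in }t)$ for some $\theta\ne0$. We use the stationary phase formula \cite{Mal,BE,Sab} in the following form; compare \cite[\S3]{D1}.

\begin{thm}[stationary phase]\label{thm:sp}
There is a permutation $V\mapsto\hat V$ of $\cB$ such that $m_{\cF M}(\hat V)=m_M(V)$ for all simple $M$. It lies over a permutation $I\mapsto\hat I$ of the circles, and $(x,y)\mapsto(y,-x)$ carries branches for $I$ to branches for $\hat I$. With $r=r_I$ we have
\[
\begin{array}{l|l|c}
I&\hat I&r_{\hat I}\\ \hline
\text{at }a\in\C,\ \text{degree }s/r&\text{at }\infty,\ -a\xi+(\text{degree }s/(r+s))&r+s\\
\text{at }\infty,\ ax+(\text{degree }s/r<1)&\text{at }a,\ \text{degree }s/(r-s)&r-s\\
\text{at }\infty,\ \text{degree }s/r>1&\text{at }\infty,\ \text{degree }s/(s-r)&s-r
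\end{array}
\]
The block $(\mathbf 1_a,l+1)$ goes to $(e^{-a\xi},l)$, and $(e^{ax},l)$ goes to $(\mathbf 1_a,l+1)$. All other blocks keep their second entry.
\end{thm}

Thus $\cF$ acts on $\Lambda$. With $\varphi_0$ taken at $\infty$, the table gives
\begin{equation}\label{eq:rank}
\rk\cF m=\sum_{a\in\C}\alpha_{\mathbf 1_a}(m)+\varphi_0(m).
\end{equation}

\begin{lem}[\cite{D1}]\label{lem:isometry}
The action of $\cF$ preserves the pairing.
\end{lem}
\begin{proof}
Let $V,V'\in\cB$ lie over $I,I'$, of degrees $s/r$ and $s'/r'$. Let $[V=V']$ be $1$ or $0$ according as $V=V'$ or not. By (\ref{eq:pairing}),
\begin{equation}\label{eq:basis}
\langle e_V,e_{V'}\rangle+[V=V']=
\begin{cases}
\irr(I,I')-rr'&\text{both at }\infty,\\
\irr(I,I')-rr'-rs'-r's&\text{both at one finite point},\\
r(r'+s')&\text{only $V$ at }\infty,\\
0&\text{at different finite points}.
\end{cases}
\end{equation}
Take branches $\gamma,\gamma'$ for $I,I'$, with different $\theta$ if $I=I'$. Let $\nu_x,\nu_y$ and $\nu_x',\nu_y'$ be the pole orders of $x,y$ along them. Over a common point, their intersection number in $\PP^1\times\PP^1$ is the sum over pairs of conjugates of
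$\max(\deg y,0)+\max(\deg y',0)-\deg(y-y')$, where the degree of a series is minus its order in $z$. Here $\deg(y-y')$ is $\deg(q-q')-1$ at $\infty$ and $\deg(q-q')+1$ elsewhere. Hence in every case (\ref{eq:basis}) equals $\nu_x\nu_y'+\nu_x'\nu_y-\gamma\cdot\gamma'$. This number, and the residue of $y\,dx$, are invariant under $(x,y)\mapsto(y,-x)$.
\end{proof}

Additions and M\"obius transformations permute all blocks and preserve the pairing. They are also defined on all but finitely many $P_c$. A \textit{word} $\Phi$ is a finite composite of these operations and $\cF^{\pm1}$. It acts on $\Lambda$ as an isometry and permutes the circles. The module $\Phi M$ is defined for all but finitely many simple $M$. It is defined for every irreducible system of index $\le0$, since $P_c$ has index $2$. Moreover:
\begin{equation}\label{eq:star}
\parbox{0.85\textwidth}{There is a bijection $V\mapsto\Phi V$ between cofinite subsets of $\cB$, lying over the permutation of circles, such that $(\Phi m)(\Phi V)=m(V)$ for all $m\in\Lambda$.}
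\end{equation}
Indeed, this holds for each generator.

\subsection{Elementary transformations}
A choice $\tau$ is of \textit{Laplace type} if one test is of kind (ii) and the others are of kind (i). It is of \textit{Euler type} if all tests are of the form $\alpha_{W_a}$ and the sum of the residues of the $W_a$ is not an integer. These are the two steps of Arinkin's algorithm.

\begin{lem}\label{lem:moves}
\begin{enumerate}
\item[(1)] For $\tau$ of either type there is a word $\Psi_\tau$ with $\rk\Psi_\tau m=\rk m+d_\tau(m)$. For Euler type, $\Psi_\tau$ changes the spectral type only by adding $d_\tau(M)$ to each multiplicity $m_M(W_a,1)$.
\item[(2)] If $d_\tau$ is negative on an irreducible system of rank $\ge2$, or on two non-isomorphic irreducible systems, then $\tau$ is of one of these types.
\end{enumerate}
\end{lem}
\begin{proof}
For Laplace type, move the point of the test $n+\varphi_p$ to $\infty$. By an addition arrange that $p=0$ and $W_a=\mathbf 1_a$ for $a\in\C$. Then apply $\cF$ and use (\ref{eq:rank}).

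Suppose that all tests are of kind (i). By an addition arrange that $W_a=\mathbf 1_a$ for $a\in\C$ and that $V=(W_\infty,1)$ lies over the factor $0$. Subtracting from (\ref{eq:rank}) the ranks of the blocks of $\cB$ at $\xi=0$, we find
\begin{equation}\label{eq:euler}
m_{\cF M}(o_0)=m_M(V)+d_\tau(M).
\end{equation}
For Euler type, $W_\infty\ne\mathbf 1_\infty$. Tensor by the power of $\xi$ that carries $\hat V$ to $o_0$, and apply $\cF^{-1}$. The tensor product only permutes the blocks over each circle, so among the multiplicities on $\cB$ it just replaces $m_M(V)$ by (\ref{eq:euler}). The rank and the multiplicities of the $o_a$ therefore change by $d_\tau(M)$ too. This proves (1).

If the sum of the residues is an integer, then $\hat V=(\mathbf 1_0,2)$. We have $m_{\cF M}(o_0)\ge m_{\cF M}(\hat V)$ unless $\cF M=P_0$. So $d_\tau(M)\ge0$, except for one system of rank one. Finally, $d_\tau\ge0$ if $\tau$ has a test of kind (iii) or two tests of kind (ii). This proves (2).
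\end{proof}

\begin{df}\label{df:graph}
The edges of $\Gamma_g$ join the types of $M$ and $\Psi_\tau M$, where $M$ is irreducible and reduced and $\tau$ is of Laplace type with $d_\tau(M)=0$.
\qed
\end{df}

Proposition~\ref{prop:minimal} shows that $\Psi_\tau M$ is again reduced. By Lemma~\ref{lem:mimic}, the edges can be computed from the spectral types alone.

\subsection{Minimality of reduced systems}
The first inequality below is Arinkin's. The second gains a term when $V$ is in general position, and this term will account for the rank of $M$.

\begin{lem}\label{lem:key}
Let $V$ be a block over $I$, and put $r=r_I$. There are tests $\tau_V$ and $\tau_V^*$, depending only on $V$, such that every system $M$ of rank $n$ satisfies $\delta_V(M)\ge\tau_V(M)$, and
\[
\delta_V(M)\ge\tau^*_V(M)+\frac nr\qquad\text{if }\ \deg(q-q_j)\ge\frac1r\ \text{ for all $q\in I$ and all $j$}.
\]
\end{lem}
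\begin{proof}
If $r=1$ and $V=(W,l)$, take $\tau_V=\alpha_W$ and $\tau^*_V=n+\varphi_q$.

Let $r\ge2$, and let $p$ be the sum of the terms of $q\in I$ of integral degree. Then $\sigma=\deg(q-p)$ has a denominator $\rho\ge2$ dividing $r$. Put $\tau_V=\tau_V^*=n+\varphi_p$ if $\sigma<2$, and $\tau_V=\tau_V^*=2n$ if $\sigma>2$. Set
\[
h_j=\sum_{q\in I}\max\bigl(\deg(q-q_j),1/r\bigr),\qquad t_j=\deg(p-q_j).
\]
For each $j$, at most one $q\in I$ has $\deg(q-q_j)<1/r$. Also $m_M(V)\le n/r$. Hence
$r(\delta_V-n)\ge\sum_j(h_j-2/r)\ge\sum_j(h_j-1)$. Under the additional hypothesis, $r(\delta_V-n)=\sum_jh_j$. So it suffices to prove
\[
h_j\ge1+r\max(t_j-1,0)\quad(\sigma<2),\qquad h_j\ge1+r\quad(\sigma>2).
\]
Always $h_j\ge1$. If $t_j\ne\sigma$, then $h_j\ge r\max(t_j,\sigma)$, which is enough. If $t_j=\sigma$, at most $r/\rho$ of the $q-p$ have the same leading term as $q_j-p$, so $h_j\ge r(1-1/\rho)\sigma+1/\rho$. For $1<\sigma\le2-1/\rho$ this gives
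\[
h_j-r(\sigma-1)\ge r\Bigl(1-\frac\sigma\rho\Bigr)+\frac1\rho\ge\rho-2+\frac2\rho\ge1 .
\]
For $\sigma\ge2+1/\rho$ it gives $h_j-r\ge r(1-1/\rho-1/\rho^2)+1/\rho\ge\rho-1\ge1$.
\end{proof}

\begin{prop}\label{prop:minimal}
Let $M$ be irreducible and reduced, of rank $n$ and index $2-2g$ with $g\ge2$. Then $\rk\Phi M\ge n$ for every word $\Phi$. If equality holds, the types of $M$ and $\Phi M$ lie in the same component of $\Gamma_g$.
\end{prop}
\begin{proof}
Put $N_c=\Phi^{-1}P_c$. After discarding finitely many $c$, these are pairwise non-isomorphic simple modules, and
\begin{equation}\label{eq:Nc}
\langle N_c,M\rangle=\rk\Phi M,\qquad\langle N_c,N_{c'}\rangle=0\quad(c\ne c').
\end{equation}
Let $n'$ be the least integer that is the rank of uncountably many $N_c$. If $n'=0$, then $\Phi$ preserves the rank and the spectral type by Lemma~\ref{lem:punctual}. Suppose $n'>0$.

\textit{A block in general position.} By (\ref{eq:star}), almost every $N_c$ has a block $V_c\in\cB$ of multiplicity one, and their circles $I_c$ are pairwise distinct. Pass to an uncountable set of $c$ with $\rk N_c=n'$ on which one of the following holds.
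\begin{enumerate}
\item[(a)] The $V_c$ lie at pairwise distinct finite points $a_c$. We then put $\tau^*_c=\alpha_{\mathbf 1_{a_c}}$.
\item[(b)] The $V_c$ lie at one point and have the same $r_{V_c}=r$. We then put $\tau_c^*=\tau^*_{V_c}$.
\end{enumerate}
For each system $M'$, all but finitely many $c$ satisfy
\begin{equation}\label{eq:free}
\delta_{V_c}(M')\ge\tau_c^*(M')+\rk M'/r_{V_c}.
\end{equation}
In case (a) this holds when $M'$ is not singular at $a_c$, because $V_c\ne o_{a_c}$. In case (b), each factor of $M'$ is at distance $<1/r$ from at most one $I_c$, so Lemma~\ref{lem:key} applies. Now take countably infinitely many $c$ for which (\ref{eq:free}) holds for $M$. Each $N_{c'}$ satisfies (\ref{eq:free}) for one of them. So we can fix $c$ such that (\ref{eq:free}) holds for $M$ and for uncountably many $N_{c'}$ with $c'\ne c$.

\textit{Averaging.} At each point $a$, pick independently a block $V$ of $N_c$, with probability $r_Vm_{N_c}(V)/n'$. Take the test $\tau_V$, or $\tau_c^*$ if $V=V_c$. This defines a random choice $\tau$ with finitely many values; write $\mathbb E$ for the expectation. By (\ref{eq:pairing}) and Lemma~\ref{lem:key}, every $M'$ that satisfies (\ref{eq:free}) also satisfies
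\begin{equation}\label{eq:average}
\langle N_c,M'\rangle\ge\rk M'+n'\,\mathbb E\,d_\tau(M').
\end{equation}
For $M'=M$ all $d_\tau$ are non-negative, so $\rk\Phi M\ge n$. This proves the first assertion.

\textit{Equality.} We use induction on $n'$. If $\rk\Phi M=n$, then $d_\tau(M)=0$ for every value of $\tau$. On the other hand, (\ref{eq:Nc}) and (\ref{eq:average}) give $\mathbb E\,d_\tau(N_{c'})<0$. Hence one value $\tau$ has $d_\tau(N_{c'})<0$ for uncountably many $c'$. By Lemma~\ref{lem:moves}, the word $\Psi_\tau$ exists, preserves the rank of $M$, and lowers the rank of these $N_{c'}$. The system $\Psi_\tau M$ is reduced, since otherwise its rank could be lowered below $n$. Its type is equal to that of $M$ or joined to it by an edge. The induction hypothesis, applied to $\Psi_\tau M$ and $\Phi\Psi_\tau^{-1}$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(1)}, and of {\rm(4)} given {\rm(3)}]
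A system of negative index has rank $\ge2$. If it is not reduced, Lemma~\ref{lem:moves} lowers its rank. With Proposition~\ref{prop:minimal} this gives (1).

Assign to an irreducible $M$ the component that contains the type of a reduced system equivalent to $M$. By Proposition~\ref{prop:minimal} this is well defined and constant on equivalence classes of systems. By Lemma~\ref{lem:mimic} and induction on the rank, it depends only on the spectral type of $M$. We obtain a map from classes of spectral types to components. It is injective because edges join equivalent types, and surjective by (3).
\end{proof}

\section{Unfolding of HTL forms}\label{sec:unfolding}

\subsection{Blowing up an HTL form}
Fix a non-scalar point $a$, and write $m=m_M$. Let $k=k_a\ge1$ be the least integer such that, after an addition, $\deg q_j\le k-1$ for all $j$; we make this addition. On the surface with coordinates $(z,u)$ consider the forms
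\[
\eta=u\,\frac{dz}{z^k},\qquad\omega=d\eta .
\]
Choose distinct numbers $\theta_V$ for the blocks $V$ that occur at $a$. For such a block, with $q$ in its circle and $z=t^r$, $r=r_V$, define
\[
\psi_V(t,s)=\Bigl(z,\ z^{k-1}\Bigl(z\frac{dq}{dz}+\theta_V+st\Bigr)\Bigr).
\]
Then
\begin{equation}\label{eq:chart}
\psi_V^*\eta=dq+\theta_V\frac{dz}z+rs\,dt,\qquad\psi_V^*\omega=r\,ds\wedge dt .
\end{equation}

\begin{lem}\label{lem:chart}
There is a sequence of point blow-ups over $z=0$, each centred on the polar divisor of $\omega$, with the following properties. Let $Z$ be the final polar divisor. The components of the fibre $z=0$ outside $Z$ are distinct curves $E_V$, one for each $V$, and each meets $Z$ in one point. The map $\psi_V$ lifts to a local isomorphism along $t=0$, which identifies $\{t=0\}$ with $E_V\setminus Z$.
\end{lem}
\begin{proof}
First consider one $V$. Distinct conjugates of $q$ differ by a pole, so $\psi_V$ is injective for $s$ bounded and $t\ne0$ small. The valuation $\mathrm{ord}_t$ restricts to a divisorial valuation of $\C(z,u)$. Blow up its successive centres until its divisor $E_V$ appears. By injectivity, $\psi_V$ maps $\{t=0\}$ birationally to $E_V$ and is a local isomorphism at a general point. So $\omega$ has order $0$ along $E_V$. A centre outside the polar divisor would make $\omega$ vanish along all later exceptional curves. Hence all centres lie on the polar divisor, $\omega$ has no zeros, and $E_V$ meets $Z$ in one point.

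Suppose the lift of $\psi_V$ had a point of indeterminacy. After resolving it, some exceptional curve would map onto a curve, generically without ramification by injectivity. But $ds\wedge dt$ vanishes along the former, and $\omega$ has no zeros. So the lift is holomorphic. The preimage of $Z$ is a divisor properly contained in $\{t=0\}$, hence empty. By (\ref{eq:chart}) the Jacobian does not vanish, and $\{t=0\}\to E_V\setminus Z$ is an isomorphism.

No earlier exceptional curve lies outside $Z$. Otherwise the polar divisor would be smooth and reduced at all later centres, and $E_V$ would meet its predecessor away from $Z$. This is impossible, since the fibre is $t^r=0$ there.

By (\ref{eq:chart}) the $E_V$ are distinct for different $V$. By the last paragraph none of them occurs in the sequence of another block. Now blow up the union of the centres.
\end{proof}

Let $\cK$ be the set of centres, regarded as infinitely near points. Let $\gamma_V$ be the curve $t\mapsto\psi_V(t,s)$. Its strict transform is transversal to $E_V$ and misses $Z$, and its multiplicities on $\cK$ do not depend on $s$. For an infinitely near point $b$ put $m_b=\sum_Vm(V)\mult_b\gamma_V$.

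Take two curves $\gamma_V,\gamma_{V'}$, with different $s$ if $V=V'$. Their strict transforms are disjoint. Noether's formula and the sum of $\mathrm{ord}_z(u-u')$ over pairs of conjugates give
\[
\sum_{b\in\cK}\mult_b\gamma_V\,\mult_b\gamma_{V'}=(k-1)r_Vr_{V'}-\irr(I,I')+[V=V'].
\]
Therefore
\begin{equation}\label{eq:squares}
\delta_a=kn^2-\sum_{b\in\cK}m_b^2 .
\end{equation}

\subsection{The associated partitions}
At the start, the polar divisor is $F_1+\dots+F_k$ with every $F_j=\{z=0\}$. When $b\in\cK$ is blown up, let $j$ be the least index with $b\in F_j$, and put $b$ in a set $\cK_j$. Replace $F_j$ by its total transform minus the exceptional curve, and the other $F_i$ by their total transforms. The $F_j$ stay effective, and their sum stays the polar divisor. At the end they miss $\gamma_V$, so
\begin{equation}\label{eq:sumr}
\sum_{b\in\cK_j}\mult_b\gamma_V=r_V .
\end{equation}
Thus $\lambda^j=(m_b)_{b\in\cK_j}$ is a partition of $n$. Let $\mu_j$ be its largest part, and put
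\[
w_a=\sum_{j=1}^k(n-\mu_j),\qquad\varphi_a=\min_p\varphi_p(M).
\]

Call a point \textit{straight of depth $d$} if it is the $d$-th point on a smooth curve $u=u(z)$. By induction on $d\le k$, at such a point $c$ the divisors $F_1,\dots,F_{d-1}$ are absent and $F_d,\dots,F_k$ are given by $z=0$. So $c\in\cK_d$ if $m_c>0$. The first neighbourhood of $c$ consists of straight points of depth $d+1$ and one more point $c^*$, on the strict transform of $z=0$. We shall use three facts:
\begin{equation}\label{eq:facts}
m_{b'}\le m_b\ \text{ if $b'$ succeeds $b$},\qquad
m_b+m_{b'}\le n\ \text{ if $b,b'$ are incomparable},\qquad
m_c+m_{c^*}\le n .
\end{equation}
They hold for each $\gamma_V$ with $r_V$ in place of $n$, because $\gamma_V\cdot\{z=0\}=r_V$.

Let $p$ be unramified with $\deg p\le k-1$. Let $c_1,\dots,c_k$ be the points on the curve $u=z^{k-1}(z\,dp/dz+\theta)$. If $\gamma_V$ has order of contact $e$ with this curve, its multiplicity at $c_d$ is $r_V\min(1,\max(e-d+1,0))$. Here $e=k-1-\deg(q-p)$ for $q\ne p$, and $e\ge k-1$ for $q=p$. Hence
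\begin{equation}\label{eq:chain}
\sum_{d\le k-2}(n-m_{c_d})=\varphi_p,\qquad
\sum_{d\le k}(n-m_{c_d})=\delta_V\quad\text{if $V$ lies over $p$ and $\theta=\theta_V$}.
\end{equation}
The last case is exactly the case $c_k\in\cK$. Factors $p$ of larger degree are not needed to attain $\varphi_a$. In particular $\varphi_a=0$ for $k\le2$, and $\varphi_a=n-\mu_1$ for $k=3$.

\begin{lem}\label{lem:unfold}
We have $\mu_j\le\mu_1<n$ for all $j$, and $\kappa_a=\min(w_a,\,n+\varphi_a,\,2n)$.
\end{lem}
\begin{proof}
Every point equals or succeeds a point of depth one, so $\mu_j\le\mu_1$. If $\mu_1=n$, then $a$ is scalar or $k$ is not minimal.

By Lemma~\ref{lem:tests}(1) and (\ref{eq:chain}), a minimizing test of kind (i) has value at least $w_a$. So it suffices to prove $w_a\ge\kappa_a$. By (\ref{eq:facts}), the points of $\cK$ with $m_b>n/2$ are straight and form a chain $c_1,\dots,c_h$, possibly empty. Thus $\mu_d=m_{c_d}$ for $d\le h$, and $\mu_j\le n/2$ for $j>h$.

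If $h<k$, take $b\in\cK_{h+1}$ with $m_b=\mu_{h+1}$. Either $b$ equals or succeeds a straight point $c_{h+1}$ continuing the chain, or it equals or succeeds $c_h^*$, or it is incomparable with $c_h$. So one of the following holds:
\[
\text{(A) the chain extends with }m_{c_{h+1}}=\mu_{h+1};\qquad
\text{(B) }h\ge1\text{ and }\mu_h+\mu_{h+1}\le n .
\]
Extend the chain to depth $k$ and apply (\ref{eq:chain}).
\begin{itemize}
\item If $h=k$, or if $h=k-1$ and (A) holds, then $w_a=\delta_V\ge\kappa_a$ with $V$ unramified.
\item If $h=k-1$ and (B) holds, or $h=k-2$, or $h=k-3$ and (A) holds, then $w_a\ge n+\varphi_p$.
\item If $h=k-3$ and (B) holds, or $h\le k-4$, then $w_a\ge2n$. \qedhere
\end{itemize}
\end{proof}

\subsection{The bound for the rank}
The \textit{unfolding} of a spectral type is the Fuchsian type formed by the partitions $\lambda^j$ of all its non-scalar points. We now number these partitions $j=1,\dots,k$, with $k=\sum k_a$.

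\begin{prop}\label{prop:unfold}
The unfolding of a reduced type is reduced and has the same rank and index. It has $k\ge3$ points, and $k=3$ only if the original type is Fuchsian.
\end{prop}
\begin{proof}
The index is the same by (\ref{eq:squares}). By Lemma~\ref{lem:unfold}, $\sum_j(n-\mu_j)\ge\sum_a\kappa_a\ge2n$. So the unfolding is reduced and $k\ge3$. Moreover $\kappa_a<n$ if $k_a=1$, $\kappa_a\le n$ if $k_a=2$, and $\kappa_a\le2n-\mu_1$ if $k_a=3$. This excludes $(k_a)=(2,1)$ and $(k_a)=(3)$.
\end{proof}

Reduced Fuchsian types of negative index are Oshima's fundamental tuples. He proved that they satisfy $n\le6g$, and $n\le2g$ if $k\ge4$ \cite{Os}. We include a proof of the second bound.

\begin{proof}[Proof of Theorem~\ref{thm:main} {\rm(2)}]
Let $k\ge4$ and $e=\sum_j(n-\mu_j)-2n\ge0$. Then
\[
2g-2=ne+\sum_jT_j,\qquad T_j=\sum_{b\in\cK_j}m_b(\mu_j-m_b)\ge0 .
\]
We must show that this is at least $n-2$, and we may assume $e=0$.

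If all $\mu_j\le n/2$, then $k=4$ and all $\mu_j=n/2$. Some $T_j$ is nonzero, and then $T_j\ge2(\mu_j-1)=n-2$.

If $v=n-\mu_j<n/2$, then $T_j\ge v(n-2v)$. This is at least $n-2$ unless $v=(n-1)/2$, in which case it is $(n-1)/2$. Two partitions of the last kind suffice. If there is only one, and all other $\mu_i$ are below $n/2$, then $\sum(n-\mu_i)\ge(n-1)/2+3(n+1)/2>2n$, a contradiction.

With Proposition~\ref{prop:unfold} this proves the bounds. By (\ref{eq:index}), the number of points and all the degrees $\deg(q_i-q_j)$ are then bounded, and so are their denominators. Hence $\Gamma_g$ is finite. The type $gg,gg,gg,g(g-1)1$ of the sixth matrix Painlev\'e system of size $g$ is reduced, with rank $2g$ and index $2-2g$.
\end{proof}

\section{Existence and degeneration of linear systems}\label{sec:existence}
In this section we prove Theorem~\ref{thm:main} (3). Represent a vertex of $\Gamma_g$ by formal systems at finite points, normalized as in Section~\ref{sec:unfolding}. Add one scalar point $a_0$ with $k_{a_0}=1$ and one block $V_0$ of multiplicity $n$, and include it in $k=\sum k_a$. Choose the $\theta_V$ with $V\ne V_0$ linearly independent over $\mathbb Q$. Determine $\theta_{V_0}$ by
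\begin{equation}\label{eq:fuchs}
\sum_Vr_Vm(V)\theta_V=0 .
\end{equation}

\subsection{Spectral curves}
Complete the total space of $\Omega_{\PP^1}(\sum k_aa)$ to a ruled surface by a section $S$ at infinity. Let $\eta$ be the tautological $1$-form and $\omega=d\eta$. Blow up all the sets $\cK$ to obtain $\pi:X\to\PP^1$. The form $\omega$ has no zeros, and its polar divisor is $Z=2S+\sum F_j\in|-K_X|$. Let $F$ be the class of a fibre and $\mathcal E_b$ the total transform of the exceptional curve of $b$. Put
\[
D=n\bigl(S+(k-2)F\bigr)-\sum_bm_b\mathcal E_b .
\]
Here $S+(k-2)F$ is the class of the zero section. By (\ref{eq:index}) and (\ref{eq:squares}), $D^2=2g-2$.

\begin{lem}\label{lem:curve}
A general $C\in|D|$ is a smooth connected curve of genus $g$, disjoint from $Z$ and transversal to every $E_V$. Moreover $\dim|D|=g$.
\end{lem}
\begin{proof}
We have $D\cdot S=0$. On the components of the blown-up fibres, $D$ has the same degrees as the strict transform of $\sum m(V)\gamma_V$, so these degrees are non-negative. Also
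\[
D\sim nS+\sum_j\Bigl(\mu_jF_j+\sum_{b\in\cK_j}(\mu_j-m_b)\mathcal E_b\Bigr)+\Bigl(\sum_j(n-\mu_j)-2n\Bigr)F .
\]
By Proposition~\ref{prop:unfold} this is effective. It is supported on $S$ and fibres, so $D$ is nef.

Next we trivialize $\cO_Z(D)$. Near the fibre over $a$, take $m(V)$ curves $\gamma_V$ for each $V$. Their union has a monic equation of degree $n$ in $u$, which gives a local section of $\cO(D)$ without zeros on $Z$. The restriction of such a section to $2S$ is given by the coefficient of $u^{n-1}$, that is, by the trace of $\eta$. By (\ref{eq:fuchs}), the polar parts of these traces are those of a rational $1$-form $\eta_0$ with no other poles. If $\eta_0$ exceeds the trace near $a$ by $h(z)dz$, replace $s$ by $s+t^{r-1}h(t^r)/r$ in one of the curves. The local sections now glue with the section of $\cO_{2S}(D)$ defined by $\eta_0$. So $\cO_Z(D)\cong\cO_Z$.

Since $D$ is nef and $D^2>0$, the Kawamata--Viehweg theorem gives $H^1(D-Z)=H^1(K_X+D)=0$. Hence some $C\in|D|$ is disjoint from $Z$. It has no vertical component, as all vertical curves meet $Z$. Let $C'$ be a component, of degree $n'$ over $\PP^1$, and put $m'(V)=C'\cdot E_V$. By (\ref{eq:chart}), the residue theorem for $\eta$ on $C'$ gives $\sum r_Vm'(V)\theta_V=0$. Since $m'(V_0)=n'$, the choice of the $\theta_V$ forces $m'=(n'/n)m$.

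If the $m(V)$ are coprime, it follows that $C$ is integral. Its dualizing sheaf $\cO_C(D)$ is then globally generated, because the arithmetic genus is positive. As $H^1(\cO_X)=0$, the system $|D|$ has no base points. In general $D$ is a multiple of the divisor attached to $m/\gcd(m)$, which is again reduced of negative index. So $|D|$ has no base points in all cases. Bertini's theorem and $D^2>0$ give the assertions on $C$, and $h^0(D)=1+h^0(\omega_C)=g+1$.
\end{proof}

\subsection{The linear system}
Take a general line bundle $L$ of degree $g-1+n$ on $C$. Then $L\otimes\pi^*\cO(-1)$ has no cohomology, so $\pi_*L\cong\cO^n$. As in \cite{BNR}, multiplication by $\eta$ is a matrix $A$ of rational $1$-forms. Its poles lie at the points $a$, and its characteristic polynomial is irreducible. We claim that
\begin{equation}\label{eq:hbar}
dY=\hbar^{-1}AY
\end{equation}
is irreducible and has the given spectral type, for all but countably many $\hbar$.

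A proper subsystem gives a subsheaf of $\cO^n$ that is stable under $\hbar d-A$. For a fixed rank and degree, stability is a closed condition on the product of a Quot scheme with the $\hbar$-line. It fails for $\hbar=0$. As the Quot scheme is proper, it holds for only finitely many $\hbar$. This proves irreducibility.

Now fix $a$, and put $z=v^\rho$ with $\rho$ a common multiple of the $r_V$. The stalk of $\pi_*L$ at $a$ is a direct sum of rings $\C\{t\}$, one for each of the $m(V)$ points of $C\cap E_V$. On each summand $\eta=dq+\theta_Vdz/z+(\text{holomorphic in }t)$. In the bases $1,t,\dots,t^{r-1}$, the matrix of (\ref{eq:hbar}) is multiplication by $\eta/\hbar$ plus a holomorphic term $B\,dz$.

Apply the gauge transformation $T$ that sends an element of $\C\{t\}$ to its $r$ conjugates. The entries of $TBT^{-1}dz$ are $O(z^{-1+1/\rho})dz$, hence holomorphic in $v$. Also $dT\,T^{-1}=R\,dz/z$, where $R$ is constant and block diagonal, with diagonal entries $(r-1)/2r$. The matrix of the system becomes
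\[
\frac1\hbar\,\mathrm{diag}\Bigl(dq_j+\theta_j\frac{dz}z\Bigr)+R\,\frac{dz}z+(\text{holomorphic in }v),
\]
where $\theta_j=\theta_V$ on the summands belonging to $V$. An off-diagonal entry $R_{ij}$ vanishes if $q_i=q_j$.

Assume that $\rho(\theta_V-\theta_{V'})/\hbar\notin\mathbb Z$ for $V\ne V'$. Block diagonalization and the reduction at a non-resonant regular singular point \cite{Wa} give a formal gauge transformation $1+O(v)$ that leaves only the diagonal polar part. It is unique, because the automorphisms of the resulting system are constant. So it is Galois equivariant. Over $\C(\!(z)\!)$, therefore, (\ref{eq:hbar}) is a direct sum $\bigoplus W_V^{\oplus m(V)}$. The $W_V$ are irreducible and pairwise non-isomorphic, with exponential factors $q/\hbar$. This proves the claim.

\subsection{Degeneration from a Fuchsian system}
We separate the divisors $F_j$. If $F_j$ lies over $a$, put $a_j(\varepsilon)=a+j\varepsilon$. Keep the ruled surface fixed, and let $\eta=u\,dx/\prod_j(x-a_j(\varepsilon))$ in a global fibre coordinate $u$. Let $\mathbf F_j$ be the family of fibres over $a_j(\varepsilon)$.

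Repeat the blow-ups in this family. For $b\in\cK_j$, choose a section of $\mathbf F_j$ through $b$ that differs from the earlier centres for $\varepsilon\ne0$. This is possible after a finite base change, since $\mathbf F_j$ is a divisor flat over the $\varepsilon$-disc. Blow up the section, and subtract the exceptional divisor from the pull-back of $\mathbf F_j$. Let the single centre over $a_0$ also move along its fibre, with a second parameter $\varepsilon'$. We get a smooth family $X_{\varepsilon,\varepsilon'}$ with $X_{0,0}=X$. For small $\varepsilon\ne0$, the surface is obtained by blowing up distinct points on $k$ distinct fibres.

The relative Hilbert scheme has dimension at least $\chi(\cO_C(C))+2=g+1$ at $C$ \cite[I.2]{Ko}. Curves near $C$ miss the polar divisor. For those over $\varepsilon=0$, the residue theorem forces $\varepsilon'=0$, so they lie in $|D|$, which has dimension $g$. Hence there is an arc through $C$ along which $\varepsilon$ is not identically zero. After a base change we obtain smooth curves $C_\varepsilon$ with $C_0=C$.

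Extend $L$ to line bundles $L_\varepsilon$. Their direct images are trivial for small $\varepsilon$, so multiplication by $\eta$ gives matrices $A_\varepsilon\to A$. For $\varepsilon\ne0$ the poles of $A_\varepsilon$ are simple. The fibre of $C_\varepsilon$ over $a_j(\varepsilon)$ is the disjoint union of the schemes $C_\varepsilon\cap\mathcal E_b$, $b\in\cK_j$. They have lengths $m_b$, and $u$ takes distinct constant values on them. So the residue of $A_\varepsilon$ at $a_j(\varepsilon)$ is diagonalizable, with multiplicities $\lambda^j$.

Choose $\hbar$ as before, and such that $A_\varepsilon/\hbar$ is non-resonant for one $\varepsilon\ne0$. Then $dY=\hbar^{-1}A_\varepsilon Y$ is non-resonant for all but countably many $\varepsilon$. It is irreducible for all but countably many $\varepsilon$, by the Quot scheme argument. Its spectral type is the unfolding, and it tends to (\ref{eq:hbar}). This completes the proof of Theorem~\ref{thm:main}. \qed

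\section{Four-dimensional Painlev\'e-type equations}\label{sec:four}
We now prove Theorem~\ref{thm:four}. Oshima~\cite{Os} showed that there are thirteen reduced Fuchsian types of index $-2$. Nine have three points:
\begin{equation}\label{eq:nine}
\begin{array}{lll}
211,1111,1111&221,221,11111&32,11111,11111\\
222,222,2211&33,2211,111111&44,2222,22211\\
44,332,11111111&55,3331,22222&66,444,2222211.
\end{array}
\end{equation}
The other four are
\[
11,11,11,11,11\qquad21,21,111,111\qquad31,22,22,1111\qquad22,22,22,211 .
\]
By Proposition~\ref{prop:unfold}, every vertex of $\Gamma_2$ unfolds to one of these, and the types (\ref{eq:nine}) come only from themselves. In a choice that defines an edge, every test is minimizing. At a Fuchsian point no test of kind (ii) is minimizing. So the types (\ref{eq:nine}) are isolated vertices.

\subsection{Rank two}
Here all $\lambda^j$ equal $11$, so $w_a=k_a$ and $\sum k_a=5$. The degree of $q_1-q_2$ is $k_a-1$ or, if $k_a\ge2$, it may be $k_a-\frac32$. The patterns $1+1+1+1+1$, $2+1+1+1$, $2+2+1$, $3+1+1$, $3+2$, $4+1$, $5$ give $1+2+3+2+4+2+2=16$ types. All satisfy $n+\varphi_a\ge k_a$. Hence they are reduced, and a minimizing choice of Laplace type would have $d_\tau\ge5-4>0$. So they are isolated vertices.

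\subsection{Ranks three and four}
Now $k=4$ and $\sum_aw_a=2n$. By Lemma~\ref{lem:unfold}, the type is reduced if and only if
\begin{equation}\label{eq:cond}
n+\varphi_a\ge w_a\quad\text{at every point.}
\end{equation}
We number the partitions at a point $a$ from $1$, as in Section~\ref{sec:unfolding}. The set $\cK_1$ consists of the centres on the strict transforms of $z=0$, so it contains all predecessors of its points. By (\ref{eq:sumr}), a curve $\gamma_V$ through a point of $\cK_1$ passes later through a point of each $\cK_j$, $j\ge2$. Hence
\begin{equation}\label{eq:least}
\text{the least part of $\lambda^j$ is at most the least part of $\lambda^1$.}
\end{equation}

\subsubsection{The possible partitions}
For $k_a=2$, condition (\ref{eq:cond}) reads $\mu_1+\mu_2\ge n$. With $\mu_2\le\mu_1$ and (\ref{eq:least}), this leaves
\[
(\lambda^1,\lambda^2)=(21,21),\ (21,111),\ (31,1111),\ (22,22),\ (22,211).
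\]

For $k_a=3$, it reads $\mu_2+\mu_3\ge n$. In rank three the partitions must be $21,21,111$ with $\lambda^1=21$. For the unfolding $31,22,22,1111$ we would need $\lambda^2=\lambda^3=22$ and $\lambda^1=31$, against (\ref{eq:least}). For $22,22,22,211$ the condition holds, and $\lambda^1=22$ by (\ref{eq:least}).

For $k_a=4$, it says that $m_{c_1}+m_{c_2}\le n$ for every chain of straight points. By (\ref{eq:facts}) this implies $\mu_1+\mu_j\le n$ for all $j\ge2$. Only $22,22,22,211$ allows this, and again $\lambda^1=22$.

So $\lambda^1$ is $(n-1,1)$ or $(2,2)$. To find the local types, suppose that $u-u(0)$ has order $\beta$ in $z$ along $\gamma_V$. If $\beta\ge1$, then $\gamma_V$ contains one point of $\cK_1$. If $\beta<1$, its multiplicities on $\cK_1$ are $r\beta,\dots,r\beta$ and a remainder, with sum $r$. In that case $q$ has degree $k_a-1-\beta$ after its term of degree $k_a-1$ is removed.

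\subsubsection{The case $\lambda^1=(n-1,1)$}
There are two possibilities. Either there are two points of depth one and all $\beta\ge1$. Or there is one such point, and exactly one block has $\beta<1$; this block has multiplicity one and $\beta=1-1/r$.

For $k_a=2$ these are the types $(\lambda)(1)$ and $(1)_r\lambda$, where $\lambda$ is a partition. Let $\|\lambda\|$ be the sum of the squares of the parts, and put $r=1$ in the first case. Comparing (\ref{eq:index}) with (\ref{eq:squares}) gives $\|\lambda^2\|=r+\|\lambda\|$. So $(21,21)$ comes only from $(2)(1)$. The pair $(21,111)$ comes from $\mathsf A_1,\mathsf A_2,\mathsf A_3$, and $(31,1111)$ comes from $\mathsf B_1,\dots,\mathsf B_4$.

For $k_a=3$ we have $n=3$ and need $\delta_a=14$. The second possibility gives $\delta_a=16$, for $r=2$ and for $r=3$. The first gives $\delta_a=12+\delta'$, where $\delta'$ is the invariant (\ref{eq:index}) of the part of rank two. Then $\delta'=2$, and the type is $((11))((1))$.

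\subsubsection{The case $\lambda^1=(2,2)$}
We need $\delta_a=8k_a$ or $8k_a+2$. If there are two points of depth one, then $\delta_a=8k_a+\delta'+\delta''$, with the invariants of the two parts of rank two. So these parts are unramified with one factor each, and their partitions are $2,2$ or $2,11$.

If there is one point of depth one, then all $\beta=1/2$. At least eight ordered pairs of factors then differ in degree $k_a-\frac32$, so $\delta_a\ge8k_a+4-\sum m(V)^2$. If there are two circles, or one with $r=4$, this inequality is strict and $\sum m(V)^2\le2$, which is impossible. So there is one circle, with $r=2$ and partition $2$ or $11$. We obtain
\[
\begin{array}{c|llll}
k_a=2&(2)(2)&(2)(11)&(2)_2&(11)_2\\
k_a=3&((2))((2))&((2))((11))&(((2)))_2&(((11)))_2\\
k_a=4&&(((2)))(((11)))&&(((((11)))))_2 .
\end{array}
\]
The last two types have $\varphi_a=4$ and $6$, so they satisfy (\ref{eq:cond}).

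In all the cases found, $\lambda^1$ and $\delta_a$ determine the partitions, so these local types do have the required unfoldings. Combining them gives $10$ types $\mathsf A_i\mathsf A_j$, $15$ types $\mathsf B_i\mathsf C_j$, $9$ types $\mathsf C_i\mathsf D_j$, and the $8$ types in the last table of Section~\ref{sec:intro}. The number of vertices is $9+16+42=67$.

\subsection{Correspondences through the Laplace transform}
It remains to apply Theorem~\ref{thm:sp} to all minimizing choices of Laplace type.

Consider a type $\mathsf X_i\mathsf Y_j$ in one of the three families, with $\mathsf Y_j$ at $\infty$; then $j\ge1$. The minimizing $p$ are those of degree $\le1$, and changing $p$ only translates $\xi$. If $\mathsf X_i$ is the last entry of its row, it has no unramified circle and hence no minimizing test of kind (i). Otherwise such tests exist and are unique up to the symmetries of the type. They use:
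\begin{itemize}
\item a largest part at each of the two points of $\mathsf X_0$;
\item a part over the larger factor in $\mathsf A_1$ and $\mathsf B_1$;
\item a part $2$ in $\mathsf C_1$ and $\mathsf D_1$;
\item an unramified part in $\mathsf A_2$, $\mathsf B_2$ and $\mathsf B_3$.
\end{itemize}
By Theorem~\ref{thm:sp}, the transform has $\mathsf X_{i+1}$ at $\infty$ and $\mathsf Y_{j-1}$ at the finite points. So the components in these families are the sets on which $i+j$ is constant.

The type $(2)(1),111,111$ has no minimizing test of kind (ii), since $w_a=2<3$ at its irregular point. Neither has $(((((11)))))_2$, since $n+\varphi_a=10>8$. Both are isolated.

For $k_a=3$, the minimizing $p$ cancel the quadratic term of a part of rank two, or of all four factors in the ramified case. For $(((2)))(((11)))$, they cancel one of the two factors up to degree $1$. A circle of degree $2$ keeps its degree, while the degrees $3/2$ and $3$ are exchanged. Apart from loops, the resulting edges are
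\[
((2))((2)),211\leftrightarrow((2))((11)),22,\qquad
(((2)))_2,211\leftrightarrow(((2)))(((11)))\leftrightarrow(((11)))_2,22 .
\]
The type $((11))((1)),111$ is sent to itself. The number of components is $9+16+(7+7+5)+5=49$. Together with Theorem~\ref{thm:main}, this proves Theorem~\ref{thm:four}. \qed

\appendix
\section{Spectral types under transformations}

\begin{lem}\label{lem:punctual}
Suppose that $\Phi^{-1}P_c$ has rank $0$ for infinitely many $c$. Then $\Phi$ preserves ranks and spectral types.
\end{lem}
\begin{proof}
Since $\rk m=\langle P_c,m\rangle$ for almost all $c$, the word $\Phi$ preserves the rank and its kernel $\Lambda_0$. For $m\in\Lambda_0$, let $m_q$ be the total multiplicity over the circle of $q$. Then
\[
\langle m,m\rangle=Q(m)-\sum_Vm(V)^2,\qquad
Q(m)=\sum_a\sum_{q,q'}m_qm_{q'}\deg(q-q')=-\sum_a\int_0^\infty\sum_U\Bigl(\sum_{q\in U}m_q\Bigr)^2dt .
\]
Here $U$ runs over the classes of the relation $\deg(q-q')\le t$, and we used $\sum m_q=0$. So $Q\le0$, with equality only if all $m_q$ vanish. A nonzero $m\in\Lambda_0$ has at least two nonzero values. Hence the vectors of square $-2$ in $\Lambda_0$ are the differences $\chi_V-\chi_{V'}$ of the indicator functions of two blocks over one circle.

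Given $V$, choose $V'\ne V$ over the same circle and in the cofinite set of (\ref{eq:star}). Then $\Phi(\chi_V-\chi_{V'})$ has the value $-1$ at $\Phi V'$. So it equals $\chi_{\tilde V}-\chi_{\Phi V'}$ for some block $\tilde V$. Since $\langle\chi_V-\chi_{V'},m\rangle=m(V')-m(V)$, we get
\[
(\Phi m)(\tilde V)=m(V)\qquad(m\in\Lambda).
\]
Distinct blocks define distinct functions on $\Lambda$, and the same argument applies to $\Phi^{-1}$. So $V\mapsto\tilde V$ is a permutation of all blocks, lying over the permutation $I\mapsto\tilde I$ of circles.

Two blocks lie at the same point exactly when they form the support of an element of $\Lambda_0$. So this relation is preserved. The multiplicities at one point can be prescribed freely and $\rk m=\sum r_Vm(V)$, so $r_{\tilde V}=r_V$.

Put $\ell(I,J)=\irr(I,J)/r_Ir_J$. As $Q$ is preserved, $\ell(\tilde I,\tilde J)-\ell(I,J)=h(I)+h(J)$ for some function $h$ on the circles at a given point. For unramified $I$ both $\ell(I,I)$ and $\ell(\tilde I,\tilde I)$ vanish, so $h(I)=0$. For any $I$, take an unramified $J$ of large degree. Then $\ell(\tilde0,\tilde J)=\ell(0,J)$ is large, so $\tilde J$ has large degree too. Hence $\ell(I,J)=\ell(0,J)$ and $\ell(\tilde I,\tilde J)=\ell(\tilde0,\tilde J)$, which gives $h(I)=0$. Thus $\irr$ is preserved for all pairs of circles.

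Finally, consider the function $f_I$ of (\ref{eq:fI}). Its right derivative at $t$ is $r_I/\rho$, where $\rho$ is the number of conjugates of the part of $q$ of degree $>t$. Equivalently, $\rho=\min\{r_J:\Delta(I,J)\le t\}$. So $f_I^{-1}$ vanishes at $\irr(I,I)/r_I$, and its right derivative at $v$ is
\[
r_I^{-1}\min\{r_J:\irr(I,J)\le r_Jv\}.
\]
Therefore $f_{\tilde I}=f_I$. By (\ref{eq:fI}), all $\Delta(I,J)$ and all $\cD(I,J)$ are preserved.
\end{proof}

\begin{lem}\label{lem:mimic}
Let $M,M'$ be irreducible systems of negative index with the same spectral type. Let $\tau$ be a choice with $\tau_a(M)=\kappa_a(M)$ for all $a$. Assume that $d_\tau(M)<0$ or that $\tau$ is of Laplace type. Then there is a choice $\tau'$ such that $\Psi_\tau M$ and $\Psi_{\tau'}M'$ have the same spectral type.
\end{lem}
\begin{proof}
Choose corresponding tests $\tau'_{a'}$ by Lemma~\ref{lem:tests}; at scalar points take the test with value $0$. Then $d_{\tau'}(M')=d_\tau(M)$. For Euler type the assertion follows from Lemma~\ref{lem:moves}.

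For Laplace type, make the M\"obius transformations and additions in $\Psi_\tau$ and $\Psi_{\tau'}$. The identification of the two spectral types then also respects the point $\infty$, the degrees of the circles, and the multiplicities of the $o_a$ with $a\in\C$. We show that these data determine the type of $\cF M$.

Two circles at $\infty$ of degree $\le1$ go to the same point exactly when $\Delta(I,J)<1$. The degree of such a circle after its linear term is removed is $\max\cD(I,I)$. So Theorem~\ref{thm:sp} determines how the $\hat I$ are grouped into points, as well as their degrees and the $r_{\hat I}$. It also determines the partitions, since the multiplicities of the new $o_a$ follow from the rank.

The multiset $\cD(I,I)$ and the degree give the order and the characteristic exponents of a branch for $I$, written as a series $y(x)$ in local coordinates of $\PP^1\times\PP^1$. By the inversion formula for Puiseux series \cite{Ab}, these determine the characteristic exponents of $x(y)$, and hence $\cD(\hat I,\hat I)$. Lemma~\ref{lem:isometry} and (\ref{eq:basis}) determine $\irr(\hat I,\hat J)$. Then (\ref{eq:fI}) determines $\Delta(\hat I,\hat J)$ and $\cD(\hat I,\hat J)$. The distances to the factor $0$ at a finite point are the degrees, which we already know.
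\end{proof}

\end{document}
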